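\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\OO}{\mathbb O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simple modules with prescribed annihilator]{Torsion free modules and generalized Harish-Chandra modules with prescribed annihilator}
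\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every primitive ideal $I$ of infinite codimension in the enveloping algebra of a complex simple Lie algebra $\g$ is the annihilator of a simple torsion free weight module of the least possible Gelfand-Kirillov dimension. Unless the nilpotent orbit of $I$ is the minimal orbit in type $A$ or $C$, every coset of the root lattice supports uncountably many such modules. We deduce this from an existence theorem for an arbitrary connected reductive subgroup $K$: if the orbit of $I$ contains a $K$-stable point orthogonal to $\kk$, then $I$ is the annihilator of a simple $(\g,\kk)$-module containing any prescribed $\kk$-type. No integrality or genericity assumption is needed.
\end{abstract}
\maketitle

\noindent\textbf{MSC 2020 Classification:} 17B10, 17B35, 17B08.\\
\noindent\textbf{Keywords:} weight modules, generalized Harish-Chandra modules, primitive ideals, nilpotent orbits.

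\tableofcontents

\section{Introduction}

Fix a complex simple Lie algebra $\g$ of rank $r$, with Cartan subalgebra $\h$ and root lattice $Q$. Given a subalgebra $\kk$ that is reductive in $\g$, a \emph{$(\g,\kk)$-module} is a $\g$-module whose restriction to $\kk$ is a direct sum of simple finite-dimensional modules, its \emph{$\kk$-types}. The $(\g,\h)$-modules are the \emph{weight modules}. A weight module is \emph{torsion free} if no root vector has a kernel on it. The set of weights, or \emph{support}, of a simple torsion free module is a coset $\lambda+Q$.

Torsion free modules with finite weight multiplicities are well understood. Fernando \cite{Fe} proved that they occur only in types $A$ and $C$, and Mathieu \cite{Ma} classified the simple ones. Their annihilators are very special primitive ideals: all of them are attached to the minimal nilpotent orbit.

For infinite multiplicities the classification of simple weight modules is open. Their general structure is described in \cite{DMP}, and it follows from \cite{PS} that simple torsion free modules exist in every type. Explicit families come from Gelfand-Tsetlin theory in type $A$, \cite{DFO}. For $\mathfrak{sl}(3)$ a complete classification was recently obtained in \cite{GHN}.

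The two basic invariants of a simple torsion free module are its annihilator and its support, and one would like to know which pairs occur. The same question arises for affine vertex algebras, because the annihilator of a $\g$-module decides whether it is the top component of a module over a given vertex algebra. In that setting the case of finite multiplicities is treated in \cite{KR}. Families with infinite multiplicities are constructed at admissible levels in \cite{AFR}, \cite{FK}, \cite{FHK}, by means of tableaux and twisting functors. We know of no earlier answer that covers all primitive ideals and all cosets for an arbitrary $\g$.

This paper answers the question. Let $I$ be a primitive ideal of infinite codimension, let $\OO$ be its nilpotent orbit, and write $\dim\OO=2d$. Then $d\geq r$, with equality only for the minimal orbits in types $A$ and $C$, where Mathieu's classification applies. We prove that \emph{if $d>r$, then for every $\lambda\in\h^*$ there are uncountably many simple torsion free modules with annihilator $I$, support $\lambda+Q$ and Gelfand-Kirillov dimension $d$} (Theorem \ref{thm:weight}). Thus the singular cosets of Mathieu's theory have no counterpart for any other orbit. For instance, the Joseph ideal of $E_8$ annihilates simple torsion free modules whose support is the root lattice itself.

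We obtain this from a result on an arbitrary connected reductive subgroup $K$ of the adjoint group. \emph{If $\OO\cap\kk^\perp$ contains a point with closed $K$-orbit and finite stabilizer, then every simple finite-dimensional $\kk$-module occurs in uncountably many simple $(\g,\kk)$-modules with annihilator $I$ and Gelfand-Kirillov dimension $d$} (Theorem \ref{thm:general}). This complements the construction of \cite{PZ}, which gives modules with finite multiplicities and a generic minimal $\kk$-type. Our modules have infinite multiplicities, but the $\kk$-type is arbitrary and the condition on $I$ involves only its orbit. Both results are existence theorems, and we do not classify the modules in question.

The construction twists a highest weight module by a family of inner automorphisms, integrates over the family, and averages over $K$. The averaging is the Bernstein, or top Zuckerman, functor, \cite{KV}, \cite{MP}. For a maximal torus it is the weighting functor, introduced by Nilsson \cite{Ni} on a suggestion of Mathieu and studied in \cite{Me}. Our work lies in choosing the family so that a prescribed point of $\OO\cap\kk^\perp$ survives in the associated variety of a composition factor, and in describing $\OO\cap\h^\perp$.

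The paper is organized as follows. Section 2 fixes notation and recalls known facts. In Section 3 we construct $(\g,\kk)$-modules of finite length from families of automorphisms, and in Section 4 we choose the families. The theorem on $(\g,\kk)$-modules is proved in Section 5. In Section 6 we show that $\OO\cap\h^\perp$ is irreducible when $d>r$. Section 7 contains the results on weight modules and vertex algebras.

\section{Preliminaries}

We work over $\C$. Let $G$ be the adjoint group of $\g$, let $T$ be the maximal torus with Lie algebra $\h$, and let $\mathfrak b=\h\oplus\mathfrak n$ be a Borel subalgebra. We write $U=U(\g)$ and denote root vectors by $e_\alpha$. The Killing form $\langle\ ,\ \rangle$ identifies $\gr U$ with $\C[\g]$, and $\sigma(u)\in\C[\g]$ is the principal symbol of $u\in U$. The tangent space $[\g,\xi]$ of an adjoint orbit at $\xi$ carries the symplectic form
\begin{equation}\label{eq:form}
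\omega([x,\xi],w)=\langle x,w\rangle .
\end{equation}

Throughout, $I$ is a primitive ideal of $U$ of infinite codimension, and $K\subset G$ is a connected reductive subgroup of dimension $\kappa$ with Lie algebra $\kk$.

\subsection{Index of notation}
\begin{itemize}
\item \S\ref{ss:av}. $\cV(M)$; $\OO$; $d$; $L$; $V$; $V^\circ$; $B$.
\item \S\ref{ss:stable}. $q$; $Y$; $c$.
\item \S\ref{ss:int}. $x_\theta$; $\nabla_\theta$; $\mathcal I(X,\varphi,\cR)$.
\item \S\ref{ss:avg}. $x_i$; $P$; $P_E$; $\mathfrak a$; $\cM(\varphi,E)$.
\item \S\ref{s:families}. $\psi$; $Z$; $Z^s$.
\end{itemize}

\subsection{Associated varieties}\label{ss:av}
For a finitely generated $U$-module $M$, let $\cV(M)\subset\g$ be the support of $\gr M$ with respect to a good filtration. Its dimension is $\GK M$. We use the following known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{itemize}
\item[(i)] \textup{(\cite{J2})} $\cV(U/I)$ is the closure of a nonzero nilpotent orbit $\OO$. We write $\dim\OO=2d$.
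\item[(ii)] \textup{(\cite{Du})} $I$ is the annihilator of a simple highest weight module $L$.
\item[(iii)] \textup{(\cite{J1}, \cite{BoB})} The components of the intersection of $\mathfrak n$ with a nilpotent orbit are Lagrangian in that orbit. The variety $\cV(L)$ lies in $\overline{\OO}\cap\mathfrak n$ and contains a component of $\OO\cap\mathfrak n$.
\item[(iv)] \textup{(\cite[Chapter 3]{KL})} If an ideal $I'$ properly contains $I$, then $\dim\cV(U/I')<2d$.
\item[(v)] \textup{(Gabber, see \cite[Chapter 9]{KL})} A finitely generated module with annihilator $I$ has Gelfand-Kirillov dimension at least $d$.
\end{itemize}
\end{theorem}

Fix $L$ as in (ii), with a good filtration $F_jL$, and put $V=\cV(L)$. Let $V^\circ$ be the open set of points of $V\cap\OO$ at which $V$ is smooth of dimension $d$ and $\gr L$ is Cohen-Macaulay. Put $B=(V\cap\OO)\setminus V^\circ$. A finitely generated module is Cohen-Macaulay on a dense open subset of its support. Hence $V^\circ$ is a nonempty smooth Lagrangian subvariety of $\OO$, and $\dim B<d$.

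\begin{lemma}\label{lem:eigen}
If a non-scalar element $u\in U$ has an eigenvector in a simple module $M$, then $\sigma(u)$ vanishes on $\cV(M)$.
\end{lemma}
\begin{proof}
For any nonzero $v\in M$, the variety $\cV(M)$ is the zero set of $\gr\Ann(v)$. Moreover, $\sigma(u-t)=\sigma(u)$ for $t\in\C$.
\end{proof}

\subsection{Stable points}\label{ss:stable}
Let $q:\g\to\g/\!/K$ be the quotient map. A point $\xi\in\g$ is \emph{stable} if $K\xi$ is closed and $K_\xi$ is finite. The stable points form an open set, and $q^{-1}(q(\xi))=K\xi$ for each of them. The map $q$ sends disjoint closed $K$-invariant sets to disjoint closed sets. For these facts see \cite{PV}.

\begin{definition}
We denote by $Y$ the set of stable points of $\OO\cap\kk^\perp$, and we put $c=d-\kappa$.
\end{definition}

\begin{lemma}\label{lem:Y}
Let $\xi\in Y$. Then $[\kk,\xi]$ is isotropic of dimension $\kappa$ and does not contain $\xi$. The variety $Y$ is smooth of dimension $2d-\kappa$ at $\xi$, and $c\geq1$.
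\end{lemma}
\begin{proof}
The map $y\mapsto[y,\xi]$ is injective on $\kk$. By (\ref{eq:form}), the equations of $\kk^\perp$ therefore have independent differentials on $\OO$ at $\xi$. Since $\xi\in\kk^\perp$, the same formula shows that $[\kk,\xi]+\C\xi$ is an isotropic subspace of $[\g,\xi]$. If $[y,\xi]=\xi$ for some $y\in\kk$, then $0$ lies in the closure of $K\xi$, which is impossible. Hence $\kappa+1\leq d$.
\end{proof}

\section{Integrals of twisted highest weight modules}

\subsection{Integration over a family of automorphisms}\label{ss:int}
Let $X$ be a smooth affine variety, $\varphi:X\to G$ a morphism, and $\cR$ a holonomic module over the ring $D(X)$ of differential operators. For a vector field $\theta$ on $X$ put $x_\theta=\varphi^{-1}d\varphi(\theta)\in\C[X]\otimes\g$. On $\cR\otimes L$ we let $u\in U$ act by the element $\Ad(\varphi^{-1})u$ of $\C[X]\otimes U$, and we let $\theta$ act by
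$$\nabla_\theta=\theta\otimes1+x_\theta .$$
By the Maurer-Cartan equation, the operators $\nabla_\theta$ define a $D(X)$-module structure. They commute with $U$, because $\theta(\Ad(\varphi^{-1})u)=-[x_\theta,\Ad(\varphi^{-1})u]$.

\begin{definition}
Let $\Omega^{\rm top}(X)$ be the right $D(X)$-module of forms of top degree. We define the $U$-module
$$\mathcal I(X,\varphi,\cR)=\Omega^{\rm top}(X)\otimes_{D(X)}(\cR\otimes L).$$
\end{definition}

\begin{proposition}\label{prop:length}
The module $\mathcal I(X,\varphi,\cR)$ is annihilated by $I$, has finite length, and has Gelfand-Kirillov dimension at most $d$.
\end{proposition}
\begin{proof}
The first assertion holds because $I$ is $G$-invariant.

Let $\mathcal B$ be the flag variety. By \cite{BB} there is a $G$-equivariant sheaf $\mathcal D$ of twisted differential operators on $\mathcal B$ with the following properties: $\Gamma(\mathcal D)$ is the quotient of $U$ by the central character of $L$; the functor $\Gamma$ is exact; and $\Gamma$ sends a simple $\mathcal D$-module to a simple module or to zero. This holds also for a singular central character. Put $\mathcal L=\mathcal D\otimes_UL$, so that $\Gamma(\mathcal L)=L$. Let $\pi:T^*\mathcal B\to\g$ be the Springer map. The characteristic variety of $\mathcal L$ lies in the Lagrangian variety $\pi^{-1}(\mathfrak n)$, so $\mathcal L$ is holonomic.

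The automorphism $(s,b)\mapsto(s,\varphi(s)b)$ of $X\times\mathcal B$ lifts to $D_X\boxtimes\mathcal D$. It transports $\cR\boxtimes\mathcal L$ to a holonomic module whose global sections are $\cR\otimes L$, with the actions defined above. Let $\mathcal N$ be the zeroth direct image of this module on $\mathcal B$. Direct images preserve holonomicity \cite[Chapter 3]{HTT}, so $\mathcal N$ is holonomic and has finite length. As $X$ is affine and $\Gamma$ is exact, we have $\Gamma(\mathcal N)=\mathcal I(X,\varphi,\cR)$. This proves the second assertion.

Since $\pi$ is proper, $\cV(\Gamma(\mathcal N))$ lies in the image under $\pi$ of the characteristic variety of $\mathcal N$, which is Lagrangian. On the preimage of a nilpotent orbit $\OO'$, the symplectic form of $T^*\mathcal B$ is the pullback of that of $\OO'$. Therefore $\cV(\Gamma(\mathcal N))\cap\OO'$ is isotropic in $\OO'$ (cf.\ \cite{Lo}). Only orbits $\OO'\subset\overline\OO$ contribute, and the last assertion follows.
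\end{proof}

\subsection{Averaging over $K$}\label{ss:avg}
\begin{definition}
A \emph{family} is a morphism $\varphi:X\to G$, where $X$ is an affine open subset of $\C^m$ for some $m\geq0$.
\end{definition}

For a family $\varphi$, write $x_i$ and $\nabla_i$ for $x_\theta$ and $\nabla_\theta$ when $\theta$ is the $i$th coordinate vector field. Put $P=\C[X]\otimes L$, with the action of $U$ from \S\ref{ss:int}. Let $E$ be a simple finite-dimensional $\kk$-module. The Lie algebra $\mathfrak a=\kk\oplus\C^m$ acts on
$$P_E=E^*\otimes P,$$
with $\kk$ acting diagonally and $\C^m$ acting by the $\nabla_i$. The algebra $U^K$ acts on $P_E$ through $P$ and commutes with $\mathfrak a$.

\begin{proposition}\label{prop:avg}
There is a $(\g,\kk)$-module $\cM(\varphi,E)$ with the three properties of Proposition \ref{prop:length} such that, as $U^K$-modules,
$$\Hom_\kk(E,\cM(\varphi,E))\simeq P_E/\mathfrak aP_E .$$
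\end{proposition}
\begin{proof}
The module $E$ integrates to the universal cover $\widetilde K$ of $K$, and $\pi_1(K)$ acts on it by a character. Let $F$ run over the simple finite-dimensional $\kk$-modules with the same character of $\pi_1(K)$. Let
$$\cR=\bigoplus_F F\otimes F^*$$
be the span of the functions $k\mapsto f(k^{-1}v)$ on $\widetilde K$, where $v\in F$ and $f\in F^*$. Left translations act on $F$, and right translations act on $F^*$. Each $F$ is a summand of $E\otimes(E^*\otimes F)$, and $E^*\otimes F$ is a rational $K$-module. Thus $\cR$ is a $D(K)$-module generated over $\C[K]$ by $E\otimes E^*$. In particular, it is holonomic.

Put $\cM(\varphi,E)=\mathcal I(K\times X,\widetilde\varphi,\cR\otimes\C[X])$, where $\widetilde\varphi(k,s)=k\varphi(s)$. Trivialize the top forms by the product of a bi-invariant volume form on $K$ and the standard form on $\C^m$. The left-invariant fields on $K$ and the coordinate fields on $X$ give a frame that preserves this form. Hence
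$$\cM(\varphi,E)=(\cR\otimes P)/\mathfrak a(\cR\otimes P)=\bigoplus_FF\otimes(P_F/\mathfrak aP_F),$$
where $\kk\subset\mathfrak a$ acts on $\cR$ by right translations.

For $y\in\kk$, the right-invariant field $\theta$ attached to $y$ also preserves the volume form. So the image of $\nabla_\theta$ is zero in $\cM(\varphi,E)$. Since $x_\theta=\Ad(\widetilde\varphi^{-1})y$, the element $y\in U$ acts on $\cM(\varphi,E)$ as $-\theta$ does, that is, by left translation on the factors $F$. Finally, $\Ad(\widetilde\varphi^{-1})u=\Ad(\varphi^{-1})u$ for $u\in U^K$.
\end{proof}

\begin{example}
Let $K=T$ and $m=0$, and let $E$ have weight $\lambda$. Then $P$ is a twist of $L$ by an inner automorphism, and
$$\cM(\varphi,E)=\bigoplus_{\mu\in\lambda+Q}P\Big/\sum_{h\in\h}(h-\mu(h))P$$
is a component of the weighting of $P$ in the sense of \cite{Ni}.
\end{example}

\section{Transversal families}\label{s:families}

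For a family $\varphi:X\to G$ define $\psi:X\times\g\to\g$ by $\psi(s,\eta)=\varphi(s)\eta$. Put
$$Z=\{(s,\eta)\in X\times V\mid \psi(s,\eta)\in\kk^\perp,\ \langle x_i(s),\eta\rangle=0\text{ for }1\leq i\leq m\},$$
and let $Z^s=Z\cap\psi^{-1}(Y)$. This is an open subset of $Z$.

\begin{definition}\label{def:adapted}
The family $\varphi$ is \emph{transversal at} $\xi\in Y$ if
\begin{itemize}
\item[(i)] $\xi\in\psi(Z)$;
\item[(ii)] $\dim Z^s\leq c$;
\item[(iii)] $q(\xi)$ is not in the closure of $q\psi(Z^s\cap(X\times B))$.
\end{itemize}
\end{definition}

The next proof uses a dimension count in the manner of Kleiman \cite{Kl}. Such a count does not show that a general translate of $V$ meets $Y$, and this is why we allow $m>0$.

\begin{proposition}\label{prop:family}
There is a dense open subset $Y^\circ\subset Y$ such that every $\xi\in Y^\circ$ admits a family transversal at $\xi$.
\end{proposition}
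\begin{proof}
Fix $\xi_0\in Y$. It is enough to find a suitable nonempty open subset of the component of $Y$ through $\xi_0$. Choose $\eta_0\in V^\circ$ and $g_0\in G$ with $g_0\eta_0=\xi_0$. Let $\Lambda$ be the tangent space of $g_0V^\circ$ at $\xi_0$, which is Lagrangian. Put
$$R=\Lambda\cap[\kk,\xi_0],\qquad m=\dim R .$$
By Lemma \ref{lem:Y} we have $\xi_0\notin R$. So there are $y_1,\dots,y_m\in\xi_0^\perp$ such that the forms $\langle y_i,\cdot\rangle$ restrict to a basis of $R^*$. We proceed in three steps.

\medskip\noindent\emph{Step 1. A space of families.}
Let $G^\circ$ be a translate of the big cell that contains $g_0$. We identify it with a principal open subset of $\C^n$, where $n=\dim G$. Let $\Phi$ be the space of affine linear maps $\C^m\to\C^n$. Each $\varphi\in\Phi$ gives a family defined on $\varphi^{-1}(G^\circ)$. For a locally closed set $W\subset V\cap\OO$, let $\cZ(W)$ be the variety of triples $(\varphi,s,\eta)$ such that $\eta\in W$ and $(s,\eta)$ lies in the set $Z^s$ of $\varphi$.

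An affine linear map is determined by its value and its derivative at any point. Hence
$$\cZ(W)\simeq\C^m\times\{(g,x_1,\dots,x_m,\eta)\in G^\circ\times\g^m\times W\mid g\eta\in Y,\ \langle x_i,\eta\rangle=0\}.$$
Here $\eta\neq0$, the orbit maps $G\to\OO$ are smooth, and $Y$ has codimension $\kappa$ in $\OO$. It follows that
\begin{equation}\label{eq:dim}
\dim\cZ(W)\leq\dim\Phi+\dim W-\kappa .
\end{equation}
It also follows that $\cZ(V^\circ)$ is smooth of pure dimension $\dim\Phi+c$, and that $\psi:\cZ(V^\circ)\to Y$ is smooth. By (\ref{eq:dim}) for $W=V\cap\OO$, condition (ii) holds for all $\varphi$ in a dense open subset $\Phi'\subset\Phi$.

\medskip\noindent\emph{Step 2. One member of $\Phi$.}
Define $\varphi_0\in\Phi$ by $\varphi_0(0)=g_0$ and $x_i(0)=g_0^{-1}y_i$. Then $z_0=(\varphi_0,0,\eta_0)$ lies in $\cZ(V^\circ)$. Using $g_0$, write tangent vectors to $\C^m\times V^\circ$ at $(0,\eta_0)$ as pairs $(t,w)\in\C^m\oplus\Lambda$. Then
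$$d\psi(t,w)=w+\sum_jt_j[y_j,\xi_0].$$
The differentials of the equations of $Z$ are
\begin{equation}\label{eq:diff}
\langle y_i,w\rangle+\ell_i(t)\quad(1\leq i\leq m),\qquad\langle y,d\psi(t,w)\rangle\quad(y\in\kk),
\end{equation}
for some linear forms $\ell_i$.

We claim that these $m+\kappa$ conditions are independent. Consider a linear relation with coefficients $b_i\in\C$ and $y\in\kk$. Evaluate it at $t=0$ and $w\in R$. Since $[\kk,\xi_0]$ is isotropic, $\langle y,w\rangle=0$, and so all $b_i$ vanish. Evaluating at $t=0$ and $w\in\Lambda$ now gives $[y,\xi_0]\in\Lambda$, whence $[y,\xi_0]\in R$. Evaluating at $w=0$ gives $\langle y_j,[y,\xi_0]\rangle=0$ for all $j$. Thus $[y,\xi_0]=0$ and $y=0$, as claimed. Consequently, the fiber of $\cZ(V^\circ)\to\Phi$ has dimension $c$ at $z_0$.

Next suppose that $(t,w)$ is killed by the forms (\ref{eq:diff}) and that $d\psi(t,w)\in[\kk,\xi_0]$. Both $w$ and $d\psi(t,w)$ are $\omega$-orthogonal to $R$. Hence $\sum_jt_j\langle y_j,\cdot\rangle$ vanishes on $R$, and $t=0$. Then $w\in R$ and $\langle y_i,w\rangle=0$ for all $i$, so $w=0$. Since $q^{-1}(q(\xi_0))=K\xi_0$, the point $z_0$ is isolated in its fiber under the map
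$$\tau:\cZ(V\cap\OO)\to\Phi\times\g/\!/K,\qquad(\varphi,s,\eta)\mapsto(\varphi,q(\varphi(s)\eta)).$$

\medskip\noindent\emph{Step 3. General members of $\Phi$.}
Let $\cZ'$ be the component of $\cZ(V^\circ)$ through $z_0$. By Step 2, it dominates $\Phi$, and $\tau(\cZ')$ has dimension $\dim\Phi+c$. By (\ref{eq:dim}), the closure of $\tau(\cZ(B))$ has smaller dimension. Let $\cZ''$ be the set of points of $\cZ'$ that lie over $\Phi'$ and whose image under $\tau$ is outside this closure. It is nonempty and open. For $(\varphi,s,\eta)\in\cZ''$, the family $\varphi$ is transversal at $\varphi(s)\eta$. As $\psi$ is smooth, $\psi(\cZ'')$ is the required open set.
\end{proof}

\section{Simple $(\g,\kk)$-modules with a given annihilator}

In this section we show that a family transversal at $\xi$ produces a simple module whose associated variety contains $\xi$.

\begin{lemma}\label{lem:survive}
Let $\varphi$ be transversal at $\xi$. There is a vector $v\in P_E/\mathfrak aP_E$ such that $uv\neq0$ for every $u\in U^K$ with $\sigma(u)(\xi)\neq0$.
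\end{lemma}
\begin{proof}
Filter $P_E$ by $F_j=E^*\otimes\C[X]\otimes F_jL$. Then $\gr P_E$ is a finitely generated $\C[X\times\g]$-module with support $X\times V$. An element $u\in U^K$ acts on $P_E$ with symbol $\sigma(u)\circ\psi$. The elements $a_1,\dots,a_{m+\kappa}$ of a basis of $\mathfrak a$ raise the filtration by at most one. Their symbols $f_1,\dots,f_{m+\kappa}$ are the equations of $Z$ in $X\times V$.

Let $H$ be the first Koszul homology of the $f_i$ on $\gr P_E$. It is a finitely generated graded module supported on $Z$. At a point of $Z^s\cap(X\times V^\circ)$, the module $\gr P_E$ is Cohen-Macaulay of dimension $m+d$. By Definition \ref{def:adapted}(ii) the $f_i$ form a regular sequence on it, so $H$ vanishes there. Therefore
$$\psi(\Supp H)\subset\big((\overline\OO\cap\kk^\perp)\setminus Y\big)\cup\psi\big(Z^s\cap(X\times B)\big).$$
The first set on the right is closed, $K$-invariant and disjoint from $K\xi$. Together with Definition \ref{def:adapted}(iii), this shows that $q(\xi)$ is not in the closure of $q\psi(\Supp H)$. As $\psi(\Supp H)$ is a cone, some homogeneous $f\in\C[\g]^K$ vanishes on it and has $f(\xi)\neq0$. After replacing $f$ by a power, we have $(f\circ\psi)H=0$. Choose $u_0\in U^K$ with $\sigma(u_0)=f$, and let $e_0$ be its degree.

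Take $z\in Z$ with $\psi(z)=\xi$. Choose $p\in F_j$, for some $j$, whose class $\bar p\in\gr_jP_E$ is nonzero in the fiber of $\gr P_E$ at $z$. Let $v$ be the image of $p$ in $P_E/\mathfrak aP_E$. Suppose that $u\in U^K$ has degree $e$, that $\sigma(u)(\xi)\neq0$, and that $uv=0$. Then for some $k\geq j+e-1$ we have
\begin{equation}\label{eq:rel}
up=\sum_ia_ip_i,\qquad p_i\in F_k .
\end{equation}
Among all such $u$ and all such relations, choose one with $k-e$ minimal.

Assume that $k\geq j+e$. Then the classes $\bar p_i\in\gr_kP_E$ form a Koszul cycle, and multiplication by $f\circ\psi$ turns it into a boundary. So there are $p_{il}=-p_{li}\in F_{k+e_0-1}$ such that
$$p_i'=u_0p_i-\sum_la_lp_{il}\in F_{k+e_0-1}.$$
Since $u_0$ commutes with $\mathfrak a$, we obtain
$$u_0up=\sum_ia_ip_i'+\sum_{i<l}[a_i,a_l]p_{il}.$$
This is a relation of the form (\ref{eq:rel}) for $u_0u$, and it contradicts minimality.

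Hence $k=j+e-1$. Taking symbols in (\ref{eq:rel}) gives $(\sigma(u)\circ\psi)\bar p=\sum_if_i\bar p_i$. In the fiber at $z$ the right side vanishes and the left side does not, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $M$ be a simple $(\g,\kk)$-module, and let $\xi\notin\cV(M)$ be a stable point. Then every $w\in\Hom_\kk(E,M)$ is killed by some $u\in U^K$ with $\sigma(u)(\xi)\neq0$.
\end{lemma}
\begin{proof}
The annihilator $J$ of the subspace $w(E)$ is a left ideal invariant under $\ad\kk$, and hence under $K$. As $U/J$ embeds in a finite direct sum of copies of $M$, the zero set of $\gr J$ lies in $\cV(M)$. This zero set is $K$-invariant, so it is disjoint from the closed orbit $K\xi$. Thus $\gr J$ contains a homogeneous invariant that is nonzero at $\xi$. Since $K$ is reductive, this invariant is the symbol of an element of $J\cap U^K$.
\end{proof}

We can now prove the main result on $(\g,\kk)$-modules.

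\begin{theorem}\label{thm:general}
Suppose that the set $Y$ of stable points of $\OO\cap\kk^\perp$ is nonempty. Then $Y$ has a dense open subset $Y^\circ$ with the following property. For every $\xi\in Y^\circ$ and every simple finite-dimensional $\kk$-module $E$, there is a simple $(\g,\kk)$-module $M$ such that
\begin{itemize}
\item[(i)] $E$ occurs in $M$, and $\xi\in\cV(M)$;
\item[(ii)] $\Ann M=I$ and $\GK M=d$;
\item[(iii)] every $\kk$-type of $M$ has infinite multiplicity.
\end{itemize}
For each $E$, these modules form uncountably many isomorphism classes.
\end{theorem}
\begin{proof}
Take $Y^\circ$ from Proposition \ref{prop:family} and a family $\varphi$ transversal at $\xi$. By Proposition \ref{prop:avg}, we may regard the vector $v$ of Lemma \ref{lem:survive} as an element of $\Hom_\kk(E,\cM(\varphi,E))$. The module $\cM(\varphi,E)$ has a finite composition series, and $\Hom_\kk(E,\cdot)$ is exact on $(\g,\kk)$-modules. Suppose that no composition factor satisfies (i). Applying Lemma \ref{lem:kill} to the factors in turn, we find a product of elements of $U^K$ that kills $v$ and has nonzero symbol at $\xi$. This contradicts Lemma \ref{lem:survive}. So some factor $M$ satisfies (i).

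We have $I\subset\Ann M$. The $G$-invariant variety $\cV(U/\Ann M)$ contains $\xi$, and hence contains $\OO$. By Theorem \ref{thm:known}(iv), $\Ann M=I$. Proposition \ref{prop:avg} and Theorem \ref{thm:known}(v) give $\GK M=d$.

Since $q(\xi)\neq q(0)$, there is a non-scalar $u\in U^K$ with $\sigma(u)(\xi)\neq0$. It preserves the isotypic components of $M$, and it has no eigenvector by Lemma \ref{lem:eigen}. This proves (iii).

Finally, $\dim Y^\circ=d+c>d$ by Lemma \ref{lem:Y}. So $Y^\circ$ is not covered by countably many varieties $\cV(M)$ of dimension $d$.
\end{proof}

\begin{corollary}
Let $\kk$ be a principal $\mathfrak{sl}(2)$-subalgebra of $\g$. If $d\geq5$, then the conclusions of Theorem \ref{thm:general} hold.
\end{corollary}
\begin{proof}
We may assume that $\mathfrak b$ contains a Borel subalgebra of $\kk$. By the Hilbert-Mumford criterion, the points of $\overline\OO$ that are not stable lie in $K(\overline\OO\cap\mathfrak b)=K(\overline\OO\cap\mathfrak n)$. This set has dimension at most $d+1$, while $\dim(\overline\OO\cap\kk^\perp)\geq2d-3>d+1$. So $\overline\OO\cap\kk^\perp$ contains a stable point $\xi$.

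Let $\xi_n\in\OO$ converge to $\xi$ in the classical topology. The map $G\to\kk^*$, $g\mapsto\langle g\xi,\cdot\rangle$, is a submersion at $1$, because $K_\xi$ is finite. By the implicit function theorem there are $g_n\to1$ with $g_n\xi_n\in\kk^\perp$. For large $n$ these points are stable, so $Y\neq\emptyset$.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{thm:general} cannot be weakened to $\OO\cap\kk^\perp\neq\emptyset$, even if one asks only for (ii). Take the pair $(\mathfrak{so}(a+b),\mathfrak{so}(a)\oplus\mathfrak{so}(b))$ with $a,b\geq4$ and $a+b$ odd. The minimal orbit meets $\kk^\perp$, but no simple $(\g,\kk)$-module is attached to it, \cite{Vo}.
\end{remark}

\section{Nilpotent elements orthogonal to a Cartan subalgebra}

From now on $K=T$. The minimal nilpotent orbit of $\g$ has dimension $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number, \cite{Wa}. The number $\varepsilon(\g)=h^\vee-1-r$ takes the following values.
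\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$\g$ & $A_r,\ C_r$ & $B_r$ & $D_r$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$\varepsilon(\g)$ & $0$ & $r-2$ & $r-3$ & $1$ & $4$ & $5$ & $10$ & $21$\\ \hline
\end{tabular}
\end{center}
Hence $d\geq r$, with equality exactly when $\OO$ is the minimal orbit in type $A$ or $C$.

\begin{lemma}\label{lem:reflection}
Suppose that the fixed locus in $\OO$ of a one-dimensional subtorus $S\subset T$ has codimension $2$ at some point $\xi$. Then $d=r$.
\end{lemma}
\begin{proof}
Decompose $\g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ according to the signs of the $S$-weights. Choose a base $\Pi$ of the root system for which $\mathfrak l\oplus\mathfrak u$ is a standard parabolic subalgebra. The normal space to the fixed locus at $\xi$ is $[\mathfrak u^-,\xi]\oplus[\mathfrak u,\xi]$, and the two summands are dual. So $\ad\xi$ has rank one on $\mathfrak u$.

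The nonzero nilpotent element $\xi\in\mathfrak l$ has a nonzero component in some simple ideal $\mathfrak l_1$ of $\mathfrak l$. Let $\Pi_1\subsetneq\Pi$ be the base of $\mathfrak l_1$, and let $\gamma$ be its highest root. The closure of the orbit of $\xi$ under the Levi subgroup contains $e_\gamma$. Hence $\ad e_\gamma$ has rank at most one on $\mathfrak u$.

Let $\Pi'\subset\Pi\setminus\Pi_1$ be a connected subset adjacent to $\Pi_1$ in the Dynkin diagram. The sum $\delta$ of its elements is a root of $\mathfrak u$, and $(\delta,\gamma)<0$. Thus $[e_\gamma,e_\delta]\neq0$. It follows that there is only one such subset $\Pi'$, which forces $|\Pi\setminus\Pi_1|=1$. In particular $\mathfrak l_1=[\mathfrak l,\mathfrak l]$, and
$$2h^\vee(\g)-2\leq\dim[\g,e_\gamma]\leq\dim[\mathfrak l_1,e_\gamma]+2=2h^\vee(\mathfrak l_1).$$
This says that $\varepsilon(\g)\leq\varepsilon(\mathfrak l_1)$. By the table, $\varepsilon$ strictly decreases on passing to a proper connected subdiagram, unless it is already zero. So $\g$ has type $A$ or $C$, and $r\geq2$.

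If $\g=\mathfrak{sp}(2r)$ and $\mathfrak l_1=\mathfrak{sl}(r)$ is generated by the short simple roots, then $\mathfrak u=S^2\C^r$. Here $e_\gamma$ has rank $r$ on $\mathfrak u$, which is excluded. The remaining cases are $\mathfrak{sl}(r)\subset\mathfrak{sl}(r+1)$ and $\mathfrak{sp}(2r-2)\subset\mathfrak{sp}(2r)$. In both, $\mathfrak u$ contains the natural $\mathfrak l_1$-module or its dual. Hence $\xi$ is a matrix of rank one, and $\OO$ is minimal.
\end{proof}

\begin{theorem}\label{thm:geometry}
If $d>r$, then $\OO\cap\h^\perp$ is nonempty and irreducible of dimension $2d-r$. None of the functions $\langle e_\alpha,\cdot\rangle$ vanishes identically on it.
\end{theorem}
\begin{proof}
Let $\OO'$ be any nonzero nilpotent orbit. Stratify it by the identity component $S$ of the stabilizer in $T$. There are finitely many strata, and each is open in the smooth symplectic variety $(\OO')^S$. Let $\xi\in\h^\perp$ lie in the stratum of $S$. Put $s=\dim S$, and let $\nu$ be the codimension of the stratum at $\xi$.

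Since $\OO'$ is connected and spans $\g$, the torus $S$ acts on $T_\xi\OO'$ with finite kernel. Its nonzero weights come in opposite pairs, so $\nu$ is even and $\nu\geq2s$. By (\ref{eq:form}), the projection of the stratum to $\h^*$ has constant rank $r-s$. The intersection of the stratum with $\h^\perp$ therefore has dimension
\begin{equation}\label{eq:stratum}
\dim\OO'-r-(\nu-s)
\end{equation}
at $\xi$. In particular, $\dim(\OO'\cap\h^\perp)\leq\dim\OO'-r$. Thus $(\overline\OO\setminus\OO)\cap\h^\perp$ has dimension at most $2d-r-2$. If $\OO'=\OO$ and $s\geq1$, then (\ref{eq:stratum}) is also at most $2d-r-2$. For $s\geq2$ this follows from $\nu\geq2s$, and for $s=1$ Lemma \ref{lem:reflection} gives $\nu\geq4$.

Let $A$ be the coordinate ring of the normalization of $\overline\OO$. It is nonnegatively graded, with $A_0=\C$ and $\g\subset A_1$. It is Cohen-Macaulay by \cite{Hi}, \cite{Pa}. By the estimates above, a basis of $\h$ is a regular sequence in $A$. So $A/\h A$ is Cohen-Macaulay of dimension $2d-r$. Its spectrum is smooth at the points of $\OO$ with $s=0$, and the remaining points have codimension at least two. By Serre's criterion $A/\h A$ is normal. Being graded with degree zero part $\C$, it is a domain.

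Now $\OO\cap\h^\perp$ is a dense open subset of the spectrum of this domain. The degree one part of $\h A$ is $\h$, which contains no root vector. Both assertions follow.
\end{proof}

\section{Torsion free modules with a given annihilator and support}

\subsection{The existence theorem}
For a root $\alpha$, let $C_\alpha\in U$ be the Casimir element of the corresponding $\mathfrak{sl}(2)$-subalgebra.

\begin{theorem}\label{thm:weight}
Let $I$ be a primitive ideal of $U$ of infinite codimension, whose nilpotent orbit has dimension $2d$.
\begin{itemize}
\item[(i)] Suppose that $d>r$. For every $\lambda\in\h^*$ there are uncountably many pairwise non-isomorphic simple torsion free modules with annihilator $I$, support $\lambda+Q$ and Gelfand-Kirillov dimension $d$, on which no $C_\alpha$ has an eigenvector. All their weight multiplicities are infinite.
\item[(ii)] Suppose that $d=r$. Every simple weight module with annihilator $I$ has bounded weight multiplicities, and so appears in the classification of \cite{Ma}. Some of these modules are torsion free of Gelfand-Kirillov dimension $d$.
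\end{itemize}
\end{theorem}
\begin{proof}
(i) By Theorem \ref{thm:geometry}, the points $\xi\in\OO\cap\h^\perp$ with $\langle e_\alpha,\xi\rangle\neq0$ for all roots $\alpha$ form a dense open set $Y'$. Every nontrivial cocharacter of $T$ is negative on some root, so these points are stable. Apply Theorem \ref{thm:general} to $\xi\in Y'\cap Y^\circ$ and to the $\h$-module $E$ of weight $\lambda$. We obtain a simple weight module $M$ with annihilator $I$, dimension $d$ and infinite multiplicities, such that $M_\lambda\neq0$ and $\xi\in\cV(M)$.

The value of $\sigma(C_\alpha)$ at $\xi$ is a nonzero multiple of $\langle e_\alpha,\xi\rangle\langle e_{-\alpha},\xi\rangle$. By Lemma \ref{lem:eigen}, neither $e_\alpha$ nor $C_\alpha$ has an eigenvector in $M$. Thus $M$ is torsion free, with support $\lambda+Q$. Since $\dim(Y'\cap Y^\circ)>d$, we obtain uncountably many isomorphism classes.

(ii) In type $A$, a point of $\overline\OO\cap\h^\perp$ is a matrix $(v_iw_j)$ with $v_iw_i=0$ for all $i$. In type $C$, it is a square $v^2\in S^2\C^{2r}$ with $v_iv_{-i}=0$ for all $i$. In both cases a cocharacter of $T$ contracts the point to $0$. Hence the algebra $\big(\C[\g]/(\gr I+\h\C[\g])\big)^T$ is finite dimensional. A nonzero weight space of a simple weight module is cyclic over $U^T$. If the module is annihilated by $I$, the associated graded of this weight space is a quotient of the above algebra. This bounds the multiplicities.

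In particular, $L$ is infinite dimensional with bounded multiplicities. By \cite[Sections 4, 5 and 10]{Ma}, suitable twisted localizations of such a module form a coherent family, whose component on a general coset is simple and torsion free. Twisted localizations of $L$ are annihilated by $I$. By Theorem \ref{thm:known}(iv) and the minimality of $\OO$, every larger primitive ideal has finite codimension. So the annihilator of this component is $I$. Its multiplicities are bounded, so its Gelfand-Kirillov dimension is at most $r$, and Theorem \ref{thm:known}(v) gives equality.
\end{proof}

\begin{corollary}
A primitive ideal of $U$ is the annihilator of a simple torsion free module if and only if it has infinite codimension. It is the annihilator of a simple weight module with an infinite-dimensional weight space if and only if its nilpotent orbit has dimension greater than $2r$.
\end{corollary}

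\begin{remark}
Every Gelfand-Tsetlin subalgebra of $U(\mathfrak{sl}(n))$ attached to a chain of root subalgebras contains some $C_\alpha$. So the modules of Theorem \ref{thm:weight}(i) are not Gelfand-Tsetlin modules for any such chain. For $n=3$ they are among the residual modules of \cite{GHN}.
\end{remark}

\subsection{Affine vertex algebras}
Let $\mathbb V$ be a nonzero quotient of the universal affine vertex algebra of $\g$ at a non-critical level. Its Zhu algebra is $U/J$ for an ideal $J$, \cite{FZ}. Taking the top component is a bijection from simple positive energy $\mathbb V$-modules to simple $U/J$-modules, \cite{Zh}. Theorem \ref{thm:weight} therefore has the following consequence.

\begin{corollary}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The top component of some simple positive energy $\mathbb V$-module is a weight module with an infinite-dimensional weight space.
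\item[(ii)] The ideal $J$ lies in a primitive ideal whose nilpotent orbit has dimension greater than $2r$.
\item[(iii)] For every $\lambda\in\h^*$, there are uncountably many simple positive energy $\mathbb V$-modules whose top components are torsion free, with support $\lambda+Q$ and infinite weight multiplicities.
\end{itemize}
\end{corollary}

\end{document}
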